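\documentclass[11pt]{article}

\usepackage[letterpaper,margin=1.15in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz-cd}
\usepackage[colorlinks]{hyperref}
\setlist[enumerate]{label={(\roman*)},itemsep=1pt}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{A}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}

\newcommand{\UU}{\mathcal{U}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fib}{\mathsf{fib}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\ap}{\mathsf{ap}}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\Et}{\mathsf{Et}}
\newcommand{\Eq}{\mathsf{Eq}}
\newcommand{\Loc}{\mathsf{Loc}}
\newcommand{\Conn}{\mathsf{Conn}}
\newcommand{\Un}{\mathsf{Un}}
\newcommand{\Gen}{\mathsf{Gen}}
\newcommand{\lo}[1]{{}^{\bot}#1}
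\newcommand{\define}[1]{\textbf{\boldmath #1}}

\title{A direct proof of the Christensen--Rijke\\ characterizations of modalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Christensen and Rijke compared the classes of maps attached to a reflective
subuniverse $L$ in homotopy type theory. They showed that coincidences among
these classes detect whether the $L$-separated types form a modality, and whether
$L$ is a modality, lex, or cotopological. We give a simpler proof of their entire
main theorem. It rests on two observations: a map is right orthogonal to the
units exactly when its pullbacks to local types have local domain, and a type
with \'etale diagonal embeds in its localization. No existence theorem for
factorization systems is used, nor any earlier characterization of lex
modalities, cotopological modalities or $n$-\'etale maps.
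\end{abstract}

\tableofcontents

\setcounter{secnumdepth}{0}
\section{Introduction}

Localization entered homotopy theory through Sullivan~\cite{Sul} and
Bousfield~\cite{Bou}, and is now a basic tool for $\infty$-categories~\cite{Lur}.
Its counterpart in homotopy type theory is the reflective subuniverse. Because
types also serve as propositions, this notion includes certain modal operators of
logic as well. Its general theory was developed by Rijke, Shulman and
Spitters~\cite{RSS} and by Christensen, Opie, Rijke and Scoccola~\cite{CORS}.

A reflective subuniverse comes with several classes of maps. For a modality they
form two orthogonal factorization systems~\cite{RSS,ChR}, but in general they do
not. Christensen and Rijke~\cite[Theorem~A]{CR} arranged the classes in one
diagram and read off properties of the subuniverse from the parts of the diagram
that collapse. Their proof, the only one of the whole theorem that we know, draws
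on several substantial theorems of \cite{RSS,CORS,ChR}. Our purpose is to obtain
the same theorem directly from universal properties.

We first fix notation and list the facts that we assume. We then state the
theorem and compare the two proofs.

\subsection{Background}

We work in the type theory of~\cite{UFP}, with a univalent universe $\UU$ closed
under higher inductive types. A \define{reflective subuniverse} $L$ is a mere
property of types in $\UU$, called being \define{local}, together with
\define{units} $\eta_X:X\to LX$ such that $LX$ is local and $Z^{LX}\to Z^X$ is an
equivalence for all local $Z$. Each $f:X\to Y$ thus determines a unique map $Lf$
with a homotopy $Lf\circ\eta_X\sim\eta_Y\circ f$, its \define{naturality square}.
A type $X$ is \define{$L$-connected} if $LX$ is contractible. We abbreviate the
classes of maps as follows.
\begin{center}
\begin{tabular}{ll}
$\Et$ & \define{$L$-\'etale maps}: the naturality square is a pullback;\\
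$\Eq$ & \define{$L$-equivalences}: $Lf$ is an equivalence;\\
$\Loc$ & \define{$L$-local maps}: all fibres are local;\\
$\Conn$ & \define{$L$-connected maps}: all fibres are $L$-connected;\\
$\Un$ & the units $\eta_X$.
\end{tabular}
\end{center}
Two elementary facts will be used throughout.
\begin{enumerate}[label=(L\arabic*)]
\item The local types include $1$ and are closed under retracts, dependent
products and pullbacks, hence under identity types and fibres. The canonical map
$L(X\times Y)\to LX\times LY$ is an equivalence. See \cite[Section~7.7]{UFP}.
\item A map $f:A\to B$ lies in $\Eq$ if and only if $Z^B\to Z^A$ is an equivalence
for all local $Z$. This is the Yoneda argument applied to $Z^{LB}\to Z^{LA}$. In
particular $\Un\subseteq\Eq$, and $\Eq$ satisfies two-out-of-three.
\end{enumerate}

We call $L$ a \define{modality} if $\sum_{z:Z}P(z)$ is local whenever $Z$ and all
$P(z)$ are, and \define{lex} if it preserves pullbacks. It is
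\define{cotopological} if it is a lex modality and every $L$-connected map is
$n$-connected for all $n$.

A small family $\Gen=\{f_i:A_i\to B_i\}$ \define{presents} $L$ if the local types
are exactly the $Z$ for which all $Z^{B_i}\to Z^{A_i}$ are equivalences. Then $L$
is \define{accessible}, and the presentation is a \define{nullification} if all
$B_i$ are contractible. Every small family presents a reflective subuniverse
\cite[Theorem~2.18]{RSS}. A type is \define{separated} if its identity types are
local, that is, if its diagonal lies in $\Loc$. The separated types form a
reflective subuniverse $L'$, and if $\{f_i\}$ presents $L$ then the suspensions
$\{\Sigma f_i\}$ present $L'$ \cite[Theorem~2.25, Lemma~2.15]{CORS}. These facts
are needed already to state the theorem. Primes mark the classes belonging to
$L'$, and $L^{(n)}$ is the $n$-th iterate of $L\mapsto L'$.

For $f:A\to B$ and $g:X\to Y$, we write $f\mathrel\bot g$ if
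$X^B\to X^A\times_{Y^A}Y^B$ is an equivalence. The right and left orthogonal
complements of a class $\mathcal S$ are $\mathcal S^\bot$ and $\lo{\mathcal S}$.
Both operations reverse inclusions, and
$\lo{((\lo{\mathcal S})^\bot)}=\lo{\mathcal S}$. The definition also gives the
following.
\begin{enumerate}[label=(O\arabic*)]
\item Comparing fibres over $Y^B$, we have $f\mathrel\bot g$ if and only if, for
every $h:B\to Y$, the restriction
$\prod_{b:B}\fib_g(hb)\to\prod_{a:A}\fib_g(hfa)$ is an equivalence.
\item By pasting of pullbacks, $\mathcal S^\bot$ is closed under composition and
base change, and it contains $k$ whenever it contains $g$ and $g\circ k$.
\item If $f\mathrel\bot f$, then $f$ is an equivalence: a diagonal filler of the
identity square is an inverse.
\end{enumerate}

The only further inputs are the smallness of images in
Proposition~\ref{prop:classify}, and standard facts about spheres and
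Eilenberg--Mac\,Lane spaces in Section~\ref{se:strict}. They are stated where
they are used.

\subsection{Main result}

\begin{mainthm}[Christensen--Rijke]\label{thm:main}
For a reflective subuniverse $L$, form the following diagram of classes of maps.
\[
\begin{tikzcd}[column sep=small,row sep=1.6em]
 & \lo{\Et} & \Et \arrow[d,hook,"j_1"] \\
 & \Eq \arrow[u,equals,"i_1"] & \Eq^\bot \arrow[d,hook,"j_2"] \\
 & \lo{(\Gen^\bot)} \arrow[u,hook,"i_2"] & \Gen^\bot \arrow[d,hook,"j_3"] \\
 & \lo{(\Un^\bot)} \arrow[u,hook,"i_3"] & \Un^\bot \arrow[d,hook,"j_4"] \\
 & \lo{\Loc} \arrow[u,hook,"i_4"]
 & \Loc \arrow[d,hook,"j_5"] \arrow[dr,hook,dashed,"j_6"] \\
\lo{\Et'} \arrow[ur,hook,"i_6"] & \Conn \arrow[u,equals,"i_5"]
 & \Conn^\bot \arrow[dr,hook,"j_7"] & \Et' \arrow[d,hook,"j_8"] \\
\Eq' \arrow[u,equals,"i_8"] \arrow[ur,hook,"i_7"] & & & (\Eq')^\bot
\end{tikzcd}
\]
When no presentation is given, the row of $\Gen$ is omitted and $i_2i_3$ and
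$j_3j_2$ are single arrows. The pattern repeats for every $n$, with $L^{(n)}$,
the presentation $\{\Sigma^nf_i\}$, and arrows $i_{r+7n}$ and $j_{r+7n}$.
\begin{enumerate}[label=(\arabic*),itemsep=4pt]
\item All $i_{1+7n}$ and $i_{5+7n}$ are equalities. Every class on the left is
the left complement of the class opposite it. A class on the right need not be
the right complement of the class opposite it.
\item Every solid arrow is a valid inclusion.
\item These conditions are equivalent:
  \begin{enumerate}[label=(\roman*)]
  \item $L'$ is a modality;
  \item $j_8$ is an equality;
  \item $j_6$ exists, that is, $\Loc\subseteq\Et'$.
  \end{enumerate}
\item These conditions are equivalent:
  \begin{enumerate}[label=(\roman*)]
  \item $L$ is a modality;
  \item $i_4$ is an equality;
  \item $j_4$ is an equality;
  \item $j_5$ is an equality.
  \end{enumerate}
They imply the conditions in (3) and that $j_1$ is an equality. If moreover the
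presentation is a nullification, then $i_3$ and $j_3$ are equalities.
\item These conditions are equivalent, and imply those in (4):
  \begin{enumerate}[label=(\roman*)]
  \item $L$ is a lex modality;
  \item $L$ is lex;
  \item $i_1,\dots,i_5,i_8$ and $j_1,\dots,j_5,j_8$ are equalities (later
  arrows, such as $i_9$ and $j_9$, may be strict);
  \item $j_4j_3j_2j_1$ is an equality, that is, $\Loc=\Et$;
  \item $j_4j_3j_2$ is an equality, that is, $\Loc=\Eq^\bot$;
  \item $i_2i_3i_4$ is an equality, that is, $\Eq=\Conn$.
  \end{enumerate}
\item These conditions are equivalent, and imply those in (5):
  \begin{enumerate}[label=(\roman*)]
  \item $L=L'$, or equivalently $\Loc=\Loc'$;
  \item every arrow of the infinite diagram is an equality;
  \item $\Et'\subseteq\Loc$;
  \item $L$ is cotopological;
  \item $L$ is lex and its units are surjective;
  \item $L$ is lex and all mere propositions are local.
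  \end{enumerate}
\item Each arrow of the infinite diagram other than $i_{1+7n}$ and $i_{5+7n}$,
dashed or not, is a strict inclusion for some accessible $L$ and some
presentation of it.
\item Each of $\Conn^\bot\subseteq\Et'$ and $\Et'\subseteq\Conn^\bot$ can fail.
\end{enumerate}
\end{mainthm}

As in~\cite{CR}, Section~$n$ treats claim~($n$). The supplementary conditions
that appear in the body of that paper are not part of its main theorem, and we do
not discuss them. The proof is simpler in four places.

\begin{itemize}
\item In~\cite{CR}, the inclusion $j_3$ comes from the factorization system
generated by $\Gen$ \cite[Theorem~2.41]{RSS} and a theorem placing the units in
its left class \cite[Theorem~3.12]{CORS}. We describe $\Un^\bot$ explicitly
instead (Proposition~\ref{prop:test}). The description gives $j_3$, $j_4$ and
most of~(4) at once.
\item The hard implication in~(3) is proved there through two intermediate
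conditions, using a cube and descent along the surjective units of $L'$. Here it
follows from writing a diagonal as a composite of two local maps.
\item Claim~(6) is proved there with the characterization of cotopological
modalities in \cite[Theorem~3.22]{RSS}. Here the lemma on diagonals used for~(3)
closes a direct cycle of implications.
\item The strictness of $j_3$ rests there on the classification of $n$-\'etale
maps \cite[Theorem~3.10]{ChR}. We work in the left column, where it is enough
that one generator is not $L$-connected.
\end{itemize}

Several ingredients are borrowed, and we include their proofs.
Section~\ref{se:left} follows \cite[Section~1]{CR} and \cite[Lemma~1.36]{RSS}.
One direction of Proposition~\ref{prop:test} is the restricted elimination
principle of \cite[Section~2.1]{CORS}, and Proposition~\ref{prop:classify} uses
the classifying type of \cite[Section~2.2]{CORS}. Proposition~\ref{prop:gap} is
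the part of \cite[Theorem~7.2]{ChR} that we need, by an argument going back to
Cassidy, H\'ebert and Kelly~\cite{CHK}. The decomposition in Section~\ref{se:lex}
is a standard one and replaces an appeal to \cite[Theorem~3.1]{RSS}.
Lemma~\ref{lem:diag} is extracted from \cite[Section~6]{CR}, where the argument
is credited to Vergura~\cite{Ver}; what appears to be new is its use for~(3). The
formal implications between the conditions, and the localizations used as
examples, are largely those of~\cite{CR}.

\setcounter{secnumdepth}{2}

\section{The two left complements}\label{se:left}

This section identifies $\lo{\Et}$ and $\lo{\Loc}$, which gives
Theorem~\ref{thm:main}(1). The example required for its last sentence is in
Section~\ref{se:strict}.

\begin{lem}\label{lem:between}
Every base change of a map between local types lies in $\Eq^\bot$.
\end{lem}

\begin{proof}
By (L2), $\Eq^\bot$ contains $Z\to1$ for every local $Z$. By (O2), it then
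contains all maps between local types, and their base changes.
\end{proof}

\begin{prop}\label{prop:left}
We have $\Eq=\lo{\Et}$ and $\Conn=\lo{\Loc}$.
\end{prop}

\begin{proof}
Lemma~\ref{lem:between} gives $\Eq\subseteq\lo{\Et}$. The converse follows from
(L2), because $Z\to1$ is $L$-\'etale for local $Z$.

Let $f:A\to B$ have fibres $F_b$, and let $P$ be a family of local types over
$B$. Restriction of sections along $f$ factors as
\[
\prod_{b:B}P(b)\xrightarrow{\ c\ }\prod_{b:B}\bigl(LF_b\to P(b)\bigr)
\simeq\prod_{b:B}\bigl(F_b\to P(b)\bigr)\simeq\prod_{a:A}P(fa),
\]
where $c$ forms constant maps. If $f\in\Conn$, then $c$ is an equivalence for
every $P$, so $f\in\lo{\Loc}$ by (O1). If $f\in\lo{\Loc}$, then by (O1) the map
$c$ is an equivalence for $P(b)=LF_b$. The identity of each $LF_b$ is therefore
constant, and $LF_b$ is contractible.
\end{proof}

Applied to $L^{(n)}$, this gives $i_{1+7n}$ and $i_{5+7n}$. Since $\Eq$ and
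$\Conn$ are left complements, we have $\Eq=\lo{(\Eq^\bot)}$ and
$\Conn=\lo{(\Conn^\bot)}$. The other classes on the left are the complements of
their opposites by definition.

\section{Constructing the inclusions}\label{se:inclusions}

We now prove Theorem~\ref{thm:main}(2), starting with a test for orthogonality to
the units.

\begin{prop}\label{prop:test}
For a map $g:X\to Y$, these conditions are equivalent:
\begin{enumerate}
\item $g\in\Un^\bot$;
\item $Z\times_YX$ is local for every local type $Z$ and every $h:Z\to Y$.
\end{enumerate}
If $\Gen$ presents $L$, then every $g\in\Gen^\bot$ satisfies them.
\end{prop}

\begin{proof}
Let $\mathcal S$ be either $\Gen$ or $\Un$. A type $W$ is local if and only if
$W\to1$ lies in $\mathcal S^\bot$. For $\Gen$ this is the definition. For $\Un$,
note that if $\eta_W\mathrel\bot(W\to1)$, then $W$ is a retract of $LW$. Now if
$g\in\mathcal S^\bot$ and $Z$ is local, the composite $Z\times_YX\to Z\to1$ lies
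in $\mathcal S^\bot$ by (O2). So (ii) holds.

Conversely, assume (ii) and let $h:LA\to Y$. The projection $LA\times_YX\to LA$
is a map between local types, so it is right orthogonal to $\eta_A$ by
Lemma~\ref{lem:between}. Its fibres are the types $\fib_g(hz)$. Hence
$\prod_{z:LA}\fib_g(hz)\to\prod_{a:A}\fib_g(h\eta a)$ is an equivalence, and
$\eta_A\mathrel\bot g$ by (O1).
\end{proof}

The test contains the familiar description of modalities by their units
\cite[Theorem~1.32]{RSS}.

\begin{cor}\label{cor:modality}
$L$ is a modality if and only if $\Un\subseteq\Conn$.
\end{cor}

\begin{proof}
Since $Z\times_YX\simeq\sum_{z:Z}\fib_g(hz)$, being a modality means exactly that
every $L$-local map $g$ satisfies (ii). This says $\Loc\subseteq\Un^\bot$, or
equivalently $\Un\subseteq\lo{\Loc}=\Conn$.
\end{proof}

The next proposition links $L$ to $L'$.

\begin{prop}\label{prop:classify}
Every $L$-local map is a base change of a map between separated types.
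Consequently $\Eq'\subseteq\Conn$.
\end{prop}

\begin{proof}
The image of a family $Y\to\UU$ with $Y:\UU$ is equivalent to a type in $\UU$
\cite[Section~4]{Rij}. Given an $L$-local map $g:X\to Y$, let $I$ be the image of
$\fib_g:Y\to\UU$. Then $g$ is a base change of the projection $\sum_{T:I}T\to I$.
Each $T:I$ is local, since locality is a mere property.

By univalence, $T=_IT'$ is equivalent to $T\simeq T'$, which is the fibre over
$(\id,\id)$ of
\[
(T')^{T}\times T^{T'}\times T^{T'}\longrightarrow T^T\times(T')^{T'},
\qquad(e,l,r)\longmapsto(l\circ e,\ e\circ r).
\]
Likewise $(T,t)=(T',t')$ is the fibre over $t'$ of the map $(T\simeq T')\to T'$
that evaluates at $t$. Both fibres are local by (L1), so $I$ and $\sum_{T:I}T$
are separated.

Lemma~\ref{lem:between} for $L'$ now gives $\Loc\subseteq(\Eq')^\bot$, that is,
$\Eq'\subseteq\lo{\Loc}=\Conn$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
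Proposition~\ref{prop:left} gives $j_1$ and $j_5$. By (L2), $\Eq$ contains $\Gen$
and $\Un$, which gives $j_2$ and, with no presentation, $j_3j_2$.
Proposition~\ref{prop:test} gives $j_3$, and its case $Z=1$ gives $j_4$. Taking
left complements yields $i_2$, $i_3$, $i_2i_3$ and $i_4$.
Proposition~\ref{prop:classify} gives $i_7$. By~(1) this is also $i_6$, and its
right complement is $j_7$. For the rest of the diagram, replace $L$ by $L^{(n)}$.
\end{proof}

\section{Recognizing when \texorpdfstring{$L'$}{L'} is a modality}

Theorem~\ref{thm:main}(3) follows from the next three statements. They are
formulated for $L$, as each will be used again.

\begin{prop}\label{prop:gap}
If $L$ is a modality, then $\Et=\Eq^\bot$.
\end{prop}

\begin{proof}
Let $g:X\to Y$ lie in $\Eq^\bot$, and let $\gamma:X\to Y\times_{LY}LX$ be the map
induced by its naturality square. The projection to $LX$ is a base change of
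$\eta_Y$, so it lies in $\Conn\subseteq\Eq$ by Corollary~\ref{cor:modality}. Its
composite with $\gamma$ is $\eta_X$, so $\gamma\in\Eq$. The projection to $Y$
lies in $\Eq^\bot$ by Lemma~\ref{lem:between}. Its composite with $\gamma$ is
$g$, so $\gamma\in\Eq^\bot$ by (O2). By (O3), $\gamma$ is an equivalence.
\end{proof}

\begin{lem}\label{lem:diag}
If the diagonal of $X$ is $L$-\'etale, then $\eta_X$ is an embedding.
\end{lem}

\begin{proof}
By (L1), we may take $\eta\times\eta$ as the unit of $X\times X$. By uniqueness,
the naturality square of the diagonal is then
\[
\begin{tikzcd}
X \arrow[r,"\eta"] \arrow[d,swap,"\Delta"] & LX \arrow[d,"\Delta"] \\
X\times X \arrow[r,swap,"\eta\times\eta"] & LX\times LX.
\end{tikzcd}
\]
The induced map of fibres over $(x,y)$ is $\ap_\eta:(x=y)\to(\eta x=\eta y)$. It
is an equivalence because the square is a pullback.
\end{proof}

\begin{lem}\label{lem:two}
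Let $E=\sum_{b:B}P(b)$, where $B$ and all $P(b)$ are separated. Then the diagonal
of $E$ is a composite of two $L$-local maps.
\end{lem}

\begin{proof}
Factor it as $E\to\sum_{b:B}P(b)\times P(b)\to E\times E$. The fibre of the first
map over $(b,u,v)$ is $u=_{P(b)}v$. The second map is a base change of the
diagonal of $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
(i)$\Rightarrow$(ii) is Proposition~\ref{prop:gap} for $L'$. For
(ii)$\Rightarrow$(iii), compose $j_5$ and $j_7$.

(iii)$\Rightarrow$(i). Let $E$ be as in Lemma~\ref{lem:two}. By (iii), its
diagonal is a composite of two $L'$-\'etale maps, and pasting their naturality
squares shows that it is $L'$-\'etale. By Lemma~\ref{lem:diag} for $L'$, the type
$E$ embeds in the separated type $L'E$. So $E$ is separated.
\end{proof}

\section{Recognizing modalities}

The next claim is now a matter of taking complements.

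\begin{proof}[Proof of Theorem~\ref{thm:main}(4)]
If $L$ is a modality, then $\Conn^\bot\subseteq\Un^\bot$ by
Corollary~\ref{cor:modality}, so $j_4$ and $j_5$ are equalities. Thus (i) implies
(iii) and (iv). Taking left complements, (iii) implies (ii). Under (ii) we have
$\Un\subseteq\lo{(\Un^\bot)}=\Conn$, so (i) holds. Under (iv), $\Loc$ is closed
under composition by (O2), and applying this to $\sum_{z:Z}P(z)\to Z\to1$
gives~(i).

Suppose that these conditions hold. Then $j_1$ is an equality by
Proposition~\ref{prop:gap}. Since $\Loc$ is closed under composition, $L'$ is a
modality by Lemma~\ref{lem:two}. In a nullification, each generator $A_i\to1$ is
an $L$-equivalence, so $A_i$ is $L$-connected. Hence $\Gen\subseteq\Conn$ and
$\Conn^\bot\subseteq\Gen^\bot$. This makes $j_3$ an equality, and with it $i_3$.
\end{proof}

\section{Recognizing lex modalities}\label{se:lex}

We prove Theorem~\ref{thm:main}(5) by two cycles of implications, both passing
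through condition~(vi), $\Eq=\Conn$. This condition gives $\Un\subseteq\Conn$, so
it makes $L$ a modality and claim~(4) applies.

\begin{proof}[Proof of Theorem~\ref{thm:main}(5)]
(vi)$\Rightarrow$(iii). The inclusions from $\Conn$ to $\Eq$ are equalities, and
so are those from $\Eq^\bot$ to $\Conn^\bot$. Claim~(1) accounts for $i_1$ and
$i_8$, and claim~(4) for $j_1$ and $j_8$.

The implications (iii)$\Rightarrow$(iv)$\Rightarrow$(v) and
(i)$\Rightarrow$(ii) are trivial, and (v)$\Rightarrow$(vi) follows by taking left
complements.

(ii)$\Rightarrow$(vi). Let $F$ be a fibre of $f\in\Eq$. As $L$ preserves
pullbacks, $LF\to L1\simeq1$ is a base change of the equivalence $Lf$. So $LF$ is
contractible.

(vi)$\Rightarrow$(i). The class $\Eq=\Conn$ is stable under base change. Given
$A\to C\leftarrow B$, factor the map of pullbacks induced by the units as
\[
A\times_CB\longrightarrow A\times_{LC}B\longrightarrow LA\times_{LC}B
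\longrightarrow LA\times_{LC}LB.
\]
The last two maps are base changes of $\eta_A$ and $\eta_B$. The first is a base
change of the diagonal $C\to C\times_{LC}C$. This diagonal is a section of a base
change of $\eta_C$, so it lies in $\Eq$ by two-out-of-three. The composite is
therefore an $L$-equivalence with local codomain. Its extension
$L(A\times_CB)\to LA\times_{LC}LB$, which is the canonical comparison map, is
thus an equivalence.
\end{proof}

\section{Recognizing cotopological modalities}

For Theorem~\ref{thm:main}(6) we again use two cycles, this time through $L=L'$.
By the previous section, a lex $L$ has $L$-connected units and satisfies
$\Loc=\Et$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(6)]
(i)$\Rightarrow$(ii). We have $\Eq=\Eq'\subseteq\Conn$, so the conditions in~(5)
hold. Since $L^{(n)}=L$ for all $n$, it follows that every class on the left is
$\Eq$ and every class on the right is $\Eq^\bot$.

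(ii)$\Rightarrow$(iii) is trivial.

(iii)$\Rightarrow$(i). If $X$ is separated, then $X\to1$ lies in $\Et'$, so $X$
is local. Local types are always separated, by (L1).

(i)$\Rightarrow$(iv). We have just seen that $L$ is a lex modality. Contractible
types are local, and if all $n$-types are local, then all $(n+1)$-types are
separated and hence local. So all $n$-types are local, for every $n$. If $F$ is
$L$-connected, then $Z\to Z^F$ is an equivalence for each $n$-type $Z$, and
$\|F\|_n$ is contractible by (L2) for $n$-truncation.

(iv)$\Rightarrow$(v). The units are $L$-connected, hence $(-1)$-connected.

(v)$\Rightarrow$(vi). For a mere proposition $P$, surjectivity of $\eta_P$ gives
a map $LP\to\|P\|_{-1}\simeq P$. So $P$ is a retract of $LP$.

(vi)$\Rightarrow$(i). Let $X$ be separated. Its diagonal lies in $\Loc=\Et$, so
$\eta_X$ is an embedding by Lemma~\ref{lem:diag}. The fibres of $\eta_X$ are then
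mere propositions, hence local. They are also $L$-connected, hence contractible.
So $X$ is local.
\end{proof}

\section{Strictness of the inclusions}\label{se:strict}

Two examples prove Theorem~\ref{thm:main}(7). Each works for all $n\ge0$ at once.

\begin{eg}\label{eg:trunc}
Let $L$ be propositional truncation, so that $L^{(n)}$ is the modality of
$(n-1)$-types. In this example, the names of the classes refer to $L^{(n)}$. By
claim~(4), $\lo{(\Un^\bot)}=\Conn$ and $j_{6+7n}$ exists.

The sphere $S^n$ is $(n-1)$-connected but not $n$-connected
\cite[Corollary~8.2.2, Theorem~8.6.17]{UFP}; for $n=0$ this is evident. A pointed
type is $n$-connected if and only if the inclusion of its base point is
$(n-1)$-connected \cite[Lemma~7.5.11]{UFP}. Therefore
\[
(S^n\to1)\in\Conn\setminus\Eq'
\qquad\text{and}\qquad
(1\to S^n)\in\Eq\setminus\Conn.
\]
The first map shows that $i_{6+7n}$ and $i_{7+7n}$ are strict.

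A type $Z$ is a mere proposition exactly when the diagonal $Z\to Z\times Z$ is an
equivalence, and also exactly when a projection $Z\times Z\to Z$ is one. So $L$
is presented by $S^0\to1$, and also by $1\to S^0$. The first presentation
suspends to a nullification, so $\lo{(\Gen^\bot)}=\Conn\ne\Eq$ by claim~(4), and
$i_{2+7n}$ is strict. The second suspends to $1\to S^n$. This generator lies in
$\lo{(\Gen^\bot)}$ but not in $\Conn$, so $i_{3+7n}$ is strict.

Equal classes have equal left complements. Hence $j_{r+7n}$ is strict as well for
$r=2,3,6,7$, with the corresponding presentation.
\end{eg}

The second example comes from \cite[Example~4.8]{CORS} and \cite[Section~7]{CR}.

\begin{eg}\label{eg:degree}
Let $D$ be presented by the map $S^1\to S^1$ of degree $2$. We claim that, for
$m\ge1$, a type $X$ is $D^{(m-1)}$-local if and only if the squaring map
$p\mapsto p\cdot p$ on $\Omega^m(X,x)$ is an equivalence for all $x:X$. For $m=1$
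this follows from $X^{S^1}\simeq\sum_{x:X}\Omega(X,x)$. Inductively, $X$ is
$D^{(m)}$-local exactly when squaring is an equivalence on each
$\Omega^m(x=y,q)$. By path induction it suffices to consider $q=\refl$, which
gives $\Omega^{m+1}(X,x)$.

Let $m\ge2$. There is a pointed map $u:K(\Z,m)\to K(\Q,m)$ of connected types
such that $\Omega^mu$ is the inclusion of groups $\Z\to\Q$; see \cite{LF} and
\cite[Section~5]{BDR}. The criterion above is a mere proposition, so on a
connected type it can be tested at the base point. Thus $K(\Q,m)$ is
$D^{(m-1)}$-local and $K(\Z,m)$ is not. To test the fibres of $u$, path induction
and connectedness reduce us to the point $(x_0,\refl)$ of $\fib_u(ux_0)$, where
$x_0$ is the base point. The $m$-fold loop space there is the kernel of
$\Z\to\Q$, which is contractible. So the fibres of $u$ are $D^{(m-1)}$-local, and
$D^{(m-1)}$ is not a modality.

Now take $L=D'$, which is accessible. No $L^{(n)}=(D^{(n)})'$ is a modality. By
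claim~(4), $i_{4+7n}$, $j_{4+7n}$ and $j_{5+7n}$ are strict. By claim~(3) for
$D^{(n)}$, so is $j_{1+7n}$.
\end{eg}

This covers every arrow in claim~(7), and it also settles the negative assertions
in (1) and~(5). In Example~\ref{eg:degree} we have
$\Loc\ne\Conn^\bot=(\lo{\Loc})^\bot$. Nullification at the empty type sends every
type to $1$, so it is lex. Its generator suspends to $S^0\to1$, so its arrows
$i_9$ and $j_9$ are the strict arrows $i_2$ and $j_2$ of Example~\ref{eg:trunc}.

\section{Two incomparable classes}

Theorem~\ref{thm:main}(8) follows from Example~\ref{eg:degree} and the next
statement, which shows that a single $L$ refutes both inclusions.

\begin{prop}
If one of $\Conn^\bot$ and $\Et'$ contains the other, then $L'$ is a modality.
\end{prop}

\begin{proof}
If $\Conn^\bot\subseteq\Et'$, then $j_6$ exists and claim~(3) applies. If
$\Et'\subseteq\Conn^\bot$, then $\Conn\subseteq\lo{\Et'}=\Eq'$. Let $F$ be a
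fibre of a unit of $L'$. By $i_7$ that unit is $L$-connected, so $F\to1$ lies in
$\Conn\subseteq\Eq'$. Thus $L'F$ is contractible, and $L'$ is a modality by
Corollary~\ref{cor:modality}.
\end{proof}

\end{document}
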